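\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ub}{\underline{\beta}}

\begin{document}

\title{$k$-core in percolated sparse graph sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G(P)$ be the random graph on $n$ vertices whose edges appear independently with probabilities $p_{uv}$. Suppose that the expected degrees are bounded and that every set of at most $\log n$ vertices spans $o(1)$ expected edges per vertex. We show that the size of the $k$-core is then given by the branching process of $P$, up to an arbitrarily small rescaling of $P$. No density, connectivity or convergence is assumed. In particular, the threshold and the size of the giant $k$-core are the same as in the binomial random graph for percolation on the hypercube and on every regular graph of degree $\omega(\log n)$. The scale $\log n$ is optimal. For graph sequences with arbitrary non-negative weights that converge to a graphon $W$, we determine exactly when the branching process of $W$ gives the size of the $k$-core. The usual continuity assumption suffices if $W\in L^2$, and for $k\geq3$ no $L^p$ with $p<2$ can replace $L^2$.
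\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\geq 2$. Deleting vertices of degree less than $k$ from a graph $G$ for as long as possible leaves its $k$-core, a notion due to Bollob\'as \cite{Bol}. We write $C_k(G)$ for the number of its vertices. Pittel, Spencer and Wormald \cite{PSW} found the value $c=c_k$ at which a giant $k$-core appears in $G(n,c/n)$, together with its size; see \cite{JL07,JL08} for prescribed degrees and for fluctuations. Riordan \cite{Rio} derived their result from a branching process and extended it to the inhomogeneous model of \cite{BJR07}. Bayraktar, Chakraborty and Zhang \cite{BCZ} considered the graph $G_n(\frac cn)$ obtained from a weighted graph $G_n$ by keeping each edge $uv$ with probability $\min\{ca^n_{uv}/n,1\}$. Their main theorem states that
\begin{equation}\label{eq:BCZ}
C_k\Big(G_n\Big(\frac cn\Big)\Big)=n\,\P_{X^{cW}}(\mathcal A)+o_p(n)
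\end{equation}
if the weights $a^n_{uv}$ are uniformly bounded, $G_n$ converges to a graphon $W$, and $\lambda\mapsto\P_{X^{\lambda W}}(\mathcal A)$ is continuous at $c$. Here $X^W$ is the branching process of $W$, and $\mathcal A$ is the event that it contains an infinite $k$-regular tree through the root. Recently Dhara, Pandey and Schulman \cite{DPS} gave a necessary and sufficient condition for a core to be determined by the local limit. The condition has to be checked for each model, and they report a companion paper that does so for inhomogeneous random graphs.

Much more is known about connected components. Unbounded kernels are treated in \cite{BJR10}, the hypercube in \cite{AKS}, regular graphs under expansion conditions in \cite{DK}, and general finite graphs in \cite{CMW}. The $2$-core of the percolated hypercube is studied in \cite{Ana}. For $k\geq3$ we know of no determination of the $k$-core threshold on the hypercube or on general sparse host graphs.

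In this article we study the $k$-core for a general matrix $P$ of edge probabilities. We obtain three results. First, if the row sums of $P$ are bounded and sets of at most $\log n$ vertices carry little weight, then the branching process of $P$ itself determines the size of the $k$-core (Theorem~\ref{thm:main}). This covers every matrix with bounded row sums and entries $o(1/\log n)$, where \cite{BCZ} needs entries $O(1/n)$ and a limit. It also covers the hypercube. Second, we remove the bound on the weights in \eqref{eq:BCZ} and characterize the integrable graphons for which \eqref{eq:BCZ} holds along every sequence (Theorem~\ref{thm:graphon}). Third, we show that the scale $\log n$ cannot be lowered, that the bound on the row sums cannot be dropped, and that \eqref{eq:BCZ} can fail for unbounded graphons (Proposition~\ref{prop:sharp}).

We now describe the difficulty and the method. The upper bound in \cite{Rio,BCZ} looks at neighbourhoods of bounded depth, and the lower bound passes to finitely many types. Neither step is available for a general $P$, because deletions can travel through the graph as a slow wave. Instead we explore the graph so that its unexposed part is always a product measure conditioned on lower bounds for the degrees. We compare this exploration with one in which each vertex $u$ is exempt from deletion with probability $\theta_u$. The likelihood ratio is an exact martingale, and it remains a positive martingale for small \emph{negative} $\theta_u$. A recursion in the spirit of Weitz \cite{Wei} evaluates it at every time. This gives two-sided concentration, with errors that do not accumulate during the exploration. The vertices at which concentration fails are confined by an argument of Aizenman--Lebowitz type \cite{AL}. Our counterexamples rest on the waves known from spatial coupling \cite{KRU,HMU,Wal}.

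Section~\ref{sec:results} states and discusses the results. Sections~\ref{sec:upper} and \ref{sec:lower} prove the two bounds in Theorem~\ref{thm:main}. Section~\ref{sec:graphon} treats graphons, and Section~\ref{sec:examples} contains the counterexamples.

\section{Main results and discussions}\label{sec:results}

Let $\Psi_j(x)=\P(\mathrm{Poi}(x)\geq j)$, so that $\Psi_j\equiv1$ for $j\leq0$. Each $\Psi_j$ is non-decreasing and $1$-Lipschitz, and $\Psi_j(x)\leq x^j$ for $j\geq1$. We apply $\Psi_j$ to vectors coordinatewise.

A graphon is a symmetric integrable function $W:[0,1]^2\to[0,\infty)$. We write $T_Wg(x)=\int W(x,y)g(y)\,dy$ and $\|W\|_\square=\sup_{A,B}|\int_{A\times B}W|$. In the branching process $X^W$ the root has a uniform type, and the children of a particle of type $x$ form a Poisson process of intensity $W(x,y)\,dy$. Put $\beta(W)=\P_{X^W}(\mathcal A)$. The functions
\begin{equation}\label{eq:iter}
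b_0=1,\qquad b_{t+1}=\Psi_{k-1}(T_Wb_t)
\end{equation}
decrease to the largest function $b^W$ with $b\leq\Psi_{k-1}(T_Wb)$. It satisfies this relation with equality, and conditioning on the first generation gives $\beta(W)=\int\Psi_k(T_Wb^W)$. For the constant graphon $c$, the function $\beta(c)$ is the one in \cite{PSW,Rio}. It is continuous, except that for $k\geq3$ it jumps from $0$ to a positive value at $c_k=\min_{x>0}x/\Psi_{k-1}(x)$.

All matrices of weights or probabilities below are symmetric and non-negative with zero diagonal. Let $J_1,\dots,J_n$ be the consecutive intervals of length $1/n$ in $[0,1]$. A weighted graph $G_n$ on $[n]$ defines the graphon $W_{G_n}$ equal to $a^n_{uv}$ on $J_u\times J_v$. For an $n\times n$ matrix $P$, let $G(P)$ contain each edge $uv$ independently with probability $\min\{p_{uv},1\}$. Let $\beta(P)$ be the value of $\beta$ at the graphon with weights $np_{uv}$. Thus
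\[
\beta(P)=\frac1n\sum_u\Psi_k(x_u),\quad\text{where $x$ is the largest solution of }x\leq P\Psi_{k-1}(x).
\]
Write $P(U,U')=\sum_{u\in U,v\in U'}p_{uv}$. We say that $P\in\cP_n(\Delta,\delta)$ if all row sums of $P$ are at most $\Delta$ and
\begin{equation}\label{eq:small}
P(U,U)\leq\delta|U|\qquad\text{whenever }|U|\leq\log n.
\end{equation}
Condition \eqref{eq:small} holds if all entries are at most $\delta/\log n$. Conditions on small sets of this kind are used for the giant component in \cite{DK}.

\begin{thm}\label{thm:main}
For every $k\geq2$, $\Delta\geq1$ and $\vep\in(0,1)$ there are $\delta>0$ and $n_0$ such that the following holds. If $n\geq n_0$ and $P\in\cP_n(\Delta,\delta)$, then with probability at least $1-n^{-2}$,
\[
n\beta\big((1-\vep)P\big)-\vep n\leq C_k(G(P))\leq n\beta\big((1+\vep)P\big)+\vep n.
\]
\end{thm}

\begin{cor}\label{cor:regular}
Let $G_n$ be $d$-regular graphs on $n\to\infty$ vertices in which the largest average degree of a subgraph on at most $\log n$ vertices is $o(d)$. Let $c>0$, with $c\neq c_k$ if $k\geq3$, and keep each edge independently with probability $c/d$. Then
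\[
C_k\Big(G_n\Big(\frac cd\Big)\Big)=n\beta(c)+o_p(n).
\]
This applies to the hypercube, to all regular graphs with $d/\log n\to\infty$, and to all regular graphs whose second eigenvalue is $o(d)$.
\end{cor}

\begin{proof}
All row sums equal $c$, so $\beta(\lambda P)=\beta(\lambda c)$, and Theorem~\ref{thm:main} applies. A set of $s$ vertices has average degree at most $\log_2s$ in the hypercube \cite{Har}, at most $s$ in any graph, and at most $|\lambda_2|+ds/n$ in a $d$-regular graph with second eigenvalue $\lambda_2$.
\end{proof}

For convergent sequences we need no assumption on the weights. Define
\[
\ub(W)=\sup\{\beta(\lambda W'):\ 0<\lambda<1,\ W'\leq W\text{ a graphon in }L^2\}.
\]

\begin{thm}\label{thm:graphon}
Let $k\geq2$ and $c>0$, and let $W$ be a graphon. If $G_n$ are graphs with arbitrary non-negative weights and $\|W_{G_n}-W\|_\square\to0$, then
\[
n\ub(cW)-o_p(n)\leq C_k\Big(G_n\Big(\frac cn\Big)\Big)\leq n\beta(cW)+o_p(n).
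\]
Some such sequence attains the lower bound. Hence \eqref{eq:BCZ} holds for all sequences converging to $W$ if and only if $\ub(cW)=\beta(cW)$. For $W\in L^2$ this says that $\lambda\mapsto\beta(\lambda W)$ is left-continuous at $c$.
\end{thm}

A limit of graphs with bounded weights is bounded, so Theorem~\ref{thm:graphon} contains \cite[Theorem 2.1]{BCZ}. The next result shows what prevents a further extension.

\begin{prop}\label{prop:sharp}
Let $k\geq3$.
\begin{enumerate}[(i)]
\item For all $K,\vep>0$ there are $c>c_k$ and $d$-regular graphs $G_n$ with $n\to\infty$ and $d\geq K\log n$ such that $C_k(G_n(\frac cd))\leq\vep n$ with probability tending to one.
\item There are $\lambda<1$ and matrices $P_n$ with entries $n^{-\Omega(1)}$ such that $\liminf\beta(\lambda P_n)>0$ and $C_k(G(P_n))=o_p(n)$.
\item There is a graphon $W\in\bigcap_{p<2}L^p$ such that $\lambda\mapsto\beta(\lambda W)$ is positive and continuous at $1$, but $\ub(W)=0$.
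\end{enumerate}
\end{prop}

\begin{rmk}
By (i), one cannot weaken $d/\log n\to\infty$ to $d\geq K\log n$, or replace $\log n$ in \eqref{eq:small} by a function of smaller order. By (ii), Theorem~\ref{thm:main} is false without the bound on the row sums. By (iii), for an unbounded graphon continuity in $\lambda$ implies neither \eqref{eq:BCZ} nor that $\beta(W)$ is approximated by bounded kernels from below. In particular the continuity statement \cite[Proposition 2.1]{BCZ}, whose proof uses a uniform bound, does not extend to all integrable graphons.
\end{rmk}

\begin{rmk}
The factors $1\pm\vep$ in Theorem~\ref{thm:main} are needed, since $C_k(G(n,c_k/n))/n$ is not concentrated for $k\geq3$ \cite{JL08}. We do not try to optimize the dependence of $\delta$ on $\vep$.
\end{rmk}

\section{Proof of the upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

The plan is as follows. At each stage of an exploration we attach to every remaining vertex $u$ a number $x_u$, such that the degree of $u$ behaves like a conditioned $\mathrm{Poi}(x_u)$ variable. We show that the reciprocals of the corresponding survival probabilities, summed over the survivors, behave as if every vertex contributed $1$. This turns the equation defining $x$ into the branching process equation. The first three subsections are also used for the lower bound.

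Fix $\Delta\geq1$ and $h_0\in(0,1)$. Unless we say otherwise, $C$ denotes a constant depending only on $k,\Delta,h_0$, and $n$ is large. If $P\in\cP_n(\Delta,\delta)$, then all entries of $P$ are at most $\delta$. Averaging \eqref{eq:small} over the subsets of $U$ of size $\lfloor\log n\rfloor$ gives, for $L\geq1$,
\begin{equation}\label{eq:smallL}
P(U,U)\leq2L\delta|U|\qquad\text{whenever }|U|\leq L\log n.
\end{equation}

\subsection{The exploration}

A \emph{system} $I$ consists of a finite vertex set $S$, a finite set of \emph{links}, and \emph{demands} $\kappa\in\{0,\dots,k\}^S$. A link $e$ has one or two ends in $S$ and a weight $p_e\in(0,1/2]$. Two vertices share at most one link. Links are open independently with probabilities $p_e$, and $\deg(u)$ is the number of open links at $u$. Let $h_u$ be the total weight of the one-ended links at $u$, and let $p^I_{uv}$ be the weight of the link joining $u$ and $v$, or $0$ if there is none. The system is \emph{admissible} if all weights are at most $\delta$ and, at every vertex, $h_u\geq h_0$ and the total weight is at most $2\Delta$. For $\theta\in\mathbb R^S$ put
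\[
Z_\theta(I)=\E\prod_{u\in S}\big(\theta_u+(1-\theta_u)\one\{\deg(u)\geq\kappa_u\}\big).
\]
Thus $Z_0(I)$ is the probability that all demands are met.

To \emph{lower} a demand is to replace $\kappa_v$ by $(\kappa_v-1)_+$. For a set $A$ of links at $u$, let $\pi(A)$ be the probability that $A$ is the set of open links at $u$. Let $I_A$ be the system obtained by deleting $u$ and its links and lowering the demand at the other end of each two-ended link of $A$.

An \emph{exploration} starts from a deterministic system on $V_0\subset[n]$ with zero demands. At each step, depending on the earlier outcomes, it stops or performs one of two operations.
\begin{itemize}
\item \emph{Test a vertex $u$ with $\kappa_u<k$.} If $\deg(u)>\kappa_u$, raise $\kappa_u$ by one and call the new system $I^+$. Otherwise expose the set $A$ of open links at $u$ and pass to $I_A$.
\item \emph{Reveal a link $e$.} Expose its state and delete it. If it is open, lower the demands of its ends.
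\end{itemize}
We require every system that can arise to be admissible. Write $I_t$ for the system after $t$ steps, $S_t$ for its vertex set, and $t_*$ for the number of steps, which is bounded. By induction, given the outcomes of the first $t$ steps, the links of $I_t$ have the product law conditioned on all demands of $I_t$ being met. In particular $|A|=\kappa_u$ when a test fails.

\subsection{Recursive estimate}

Put $\rho_j=\Psi_{j-1}/\Psi_j$, $C_0=1/\Psi_k(h_0)$, $\Lambda=2C_0\Delta$ and $a=h_0/\Lambda$. Then $1\leq\rho_j\leq C_0$ on $[h_0,\infty)$ for $0\leq j\leq k$. The function $\rho_j$ is non-increasing, and $x\rho_j(x)=\E[\mathrm{Poi}(x)\mid\mathrm{Poi}(x)\geq j]$ is non-decreasing. Hence
\begin{equation}\label{eq:elastic}
|\log\rho_j(x)-\log\rho_j(x')|\leq|\log x-\log x'|.
\end{equation}

\begin{lem}\label{lem:field}
For an admissible system $I$, the equations
\begin{equation}\label{eq:field}
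x_u=h_u+\sum_{v\in S}p^I_{uv}\,\rho_{\kappa_v}(x_v),\qquad u\in S,
\end{equation}
have a unique solution $x=x(I)$ in $[h_0,\Lambda]^S$. Suppose that an admissible system $I'$ arises from $I$ by changing at most $j$ demands and deleting at most one link, or one vertex with its links. Then $|x_u(I')-x_u(I)|\leq C(j+1)\delta$ at every vertex of $I'$.
\end{lem}

\begin{proof}
The right side of \eqref{eq:field} defines a map $\Phi$ of $[h_0,\Lambda]^S$ into itself. In the coordinates $\log x_u$, the absolute row sums of its Jacobian are at most $1-h_u/\Phi_u\leq1-a$, by \eqref{eq:elastic}. So $\Phi$ is a contraction in the supremum norm. Passing to $I'$ changes each coordinate of $\Phi$ by at most $C_0(j+1)\delta$. The logarithm of the fixed point therefore moves by at most $C_0(j+1)\delta/(ah_0)$.
\end{proof}

\begin{lem}\label{lem:Z}
For every $\xi>0$ there is $\sigma\in(0,1/2)$ such that the following holds if $\delta\leq\sigma$. For every admissible $I$ and every $\theta$ with $\|\theta\|_\infty\leq\sigma$, we have $Z_\theta(I)>0$ and
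\[
\Big|\frac{\partial}{\partial\theta_u}\log Z_\theta(I)-\Big(\frac1{\Psi_{\kappa_u}(x_u)}-1\Big)\Big|\leq\xi,\qquad u\in S.
\]
\end{lem}

\begin{proof}
Fix $\xi_1\in(0,1]$, and let $I^u$ denote $I$ with the demand of $u$ lowered. We show by induction on $|S|$ that, if $\sigma$ is small in terms of $\xi_1$, then $Z_\theta(I)>0$ and
\begin{equation}\label{eq:ratio}
e^{-\xi_1}\rho_{\kappa_u}(x_u)\leq\frac{Z_\theta(I^u)}{Z_\theta(I)}\leq e^{\xi_1}\rho_{\kappa_u}(x_u),\qquad u\in S.
\end{equation}
The empty system has $Z_\theta=1$. For the induction step fix $u\in S$. The systems $I_A$ are admissible and have fewer vertices. So the numbers
\[
w_j=\sum_{|A|=j}\pi(A)Z_\theta(I_A)
\]
are non-negative, and $w_0>0$. They depend on neither $\theta_u$ nor $\kappa_u$. With $H_j=\sum_{i\geq j}w_i$ and $H_{-1}=H_0$, conditioning on the links at $u$ gives
\begin{equation}\label{eq:ZH}
Z_\theta(I)=H_{\kappa_u}+\theta_u(H_0-H_{\kappa_u}),\qquad Z_\theta(I^u)=H_{\kappa_u-1}+\theta_u(H_0-H_{\kappa_u-1}).
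\end{equation}

\medskip
\noindent\textbf{Step I: consecutive ratios.} Counting each set of $j+1$ links once for each of its elements, we get
\[
(j+1)w_{j+1}=\sum_{|A|=j}\pi(A)Z_\theta(I_A)\sum_{e\text{ at }u,\ e\notin A}\frac{p_e}{1-p_e}\,\frac{Z_\theta(I_{A\cup\{e\}})}{Z_\theta(I_A)}.
\]
The last ratio is $1$ if $e$ is one-ended. If $e$ joins $u$ to $v$, then by induction it is within a factor $e^{\pm\xi_1}$ of $\rho_{\kappa_v}(x_v(I_A))$. So the inner sum is at most $C$, and $w_j/w_0\leq C^j/j!$ for all $j$.

Fix an integer $J$. For $j\leq J$, Lemma~\ref{lem:field} and \eqref{eq:field} show that the inner sum is within $C(J+1)\delta$ of the interval
\[
\big[h_u+e^{-\xi_1}(x_u-h_u),\ h_u+e^{\xi_1}(x_u-h_u)\big].
\]
Since $h_u\geq ax_u$, this interval lies in $\mathcal I=[e^{-\xi_2}x_u,e^{\xi_2}x_u]$ for some $\xi_2<\xi_1$ that depends only on $\xi_1$ and $a$. Hence $(j+1)w_{j+1}/w_j$ is within $C(J+1)\delta$ of $\mathcal I$ for $j\leq J$.

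Take $J$ large and then $\sigma$ small. We conclude that $(w_j/w_0)_{j\geq0}$ is within $o(1)$ in $\ell^1$ of a sequence $\tilde w_j=r_0\cdots r_{j-1}/j!$ with all $r_i\in\mathcal I$. Here $o(1)$ tends to zero with $\sigma$, uniformly in $I$, $u$ and $\theta$.

\medskip
\noindent\textbf{Step II: comparison with Poisson laws.} Let $\tilde H_j$ be the tail sums of $\tilde w$. Increasing $r_i$ multiplies all $\tilde w_j$ with $j>i$ by a common factor. So $\tilde H_j/\tilde H_0$ is non-decreasing and $\tilde H_{j-1}/\tilde H_j$ is non-increasing in each $r_i$. Comparing with constant $r_i$ and using \eqref{eq:elastic}, we obtain for $j\leq k$
\[
\Psi_j(e^{-\xi_2}x_u)\leq\frac{\tilde H_j}{\tilde H_0}\leq\Psi_j(e^{\xi_2}x_u),\qquad
e^{-\xi_2}\rho_j(x_u)\leq\frac{\tilde H_{j-1}}{\tilde H_j}\leq e^{\xi_2}\rho_j(x_u).
\]
In particular $H_{\kappa_u}/H_0\geq1/C$. By \eqref{eq:ZH} we have $Z_\theta(I)>0$ for small $\sigma$, and
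\[
Z_\theta(I^u)/Z_\theta(I)=\tilde H_{\kappa_u-1}/\tilde H_{\kappa_u}+o(1).
\]
As $\xi_2<\xi_1$, this gives \eqref{eq:ratio} and completes the induction.

Finally, by \eqref{eq:ZH} the derivative in the statement equals $(H_0-H_{\kappa_u})/Z_\theta(I)$. This is within $C\xi_1+o(1)$ of $1/\Psi_{\kappa_u}(x_u)-1$, so it suffices to choose $\xi_1$ small.
\end{proof}

\subsection{Concentration}

The first lemma says that a sparse random set does not spread far.

\begin{lem}\label{lem:closure}
For every $\alpha\in(0,1)$ there are $\zeta,\delta>0$ such that the following holds for large $n$ and $P\in\cP_n(\Delta,\delta)$. Let $D\subset[n]$ be a random set with $\P(U\subset D)\leq\zeta^{|U|}$ whenever $|U|\leq3\log n$. Starting from $D$, repeatedly add a vertex $w$ whose weight $\sum_up_{wu}$ to the current set is at least $\alpha$. Then the final set $\overline D$ satisfies $\P(|\overline D|>\alpha n)\leq n^{-3}$.
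\end{lem}

\begin{proof}
Here $C$ may depend on $\alpha$. Put $m=\log n$. Given $D$, let each $w\in\overline D\setminus D$ choose two \emph{pointers} independently. Each pointer goes to a vertex $u$ that was present when $w$ was added, with probability proportional to $p_{wu}$. This probability is at most $p_{wu}/\alpha$. Let $R(w)$ be the set of vertices reachable from $w$ along pointers, including $w$.

Suppose that $|\overline D|>\alpha n$. We construct a set $U$ that is closed under pointers, with $m<|U|\leq3m$. If some $R(w)$ has more than $m$ vertices, take the first such $w$ as the only \emph{root} and put $U=R(w)$. Then $|U|\leq2m+1$. Otherwise choose roots one at a time, uniformly among the vertices of $\overline D$ not reachable from earlier roots, until the set $U$ of reachable vertices has size greater than $m$. Then $|U|\leq2m$, and each choice has probability at most $2/(\alpha n)$.

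Let $s=|U|$ and $\ell=|U\cap D|$, and let $r$ be the number of roots. Depth-first search from the roots gives a spanning forest of $U$ with $s-r$ pointers. There are $j=2(s-\ell)-(s-r)$ other pointers, so $j+2\ell\geq s$. Each vertex has one of five types: either it is in $D$, or we record which of its two pointers are in the forest. The list of types in the order of the search determines the shape of the forest, so there are at most $5^s$ shapes.

Fix a shape and an embedding of it with image $U$. The $\ell$ designated vertices lie in $D$ with probability at most $\zeta^\ell$. Given $D$, the probability that the $j$ other pointers all land in $U$ is at most a product of $j$ factors $(P\one_U)_w/\alpha$, in which each $w\in U$ occurs at most twice. By the AM--GM inequality and \eqref{eq:smallL}, this product is at most
\[
\Big(\frac{2P(U,U)}{\alpha j}\Big)^j\leq\Big(\frac{12\delta s}{\alpha j}\Big)^j\leq C^s\delta^j.
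\]
Now sum over the embeddings. Each forest pointer contributes at most $\Delta/\alpha$. The roots contribute at most $n$ in the first case and $(2/\alpha)^r$ in the second. Therefore
\[
\P(|\overline D|>\alpha n)\leq n\sum_{s>m}\big(C\max\{\delta,\sqrt\zeta\}\big)^s,
\]
which is at most $n^{-3}$ when $\delta$ and $\zeta$ are small.
\end{proof}

For an exploration and $u\in V_0$, define
\[
N_u(t)=\frac{\one\{u\in S_t\}}{\Psi_{\kappa_u}(x_u)}\in[0,C_0],
\]
where $\kappa$ and $x$ are those of $I_t$, and $N_u(t)=0$ for deleted $u$. Note that $N_u(0)=1$.

\begin{prop}\label{prop:conc}
For all $\alpha\in(0,1)$ and $M\geq1$ there is $\delta>0$ such that the following holds for large $n$, every $P\in\cP_n(\Delta,\delta)$ and every exploration. Fix a vector $g^*\in[0,1]^{V_0}$. For each $w\in V_0$, fix a family $\mathcal G_w$ of at most $M$ vectors $g\in\mathbb R^{V_0}$ with $0\leq g_u\leq p_{wu}$. Then with probability at least $1-2n^{-3}$:
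\begin{enumerate}[(i)]
\item $|\langle g^*,N(t_*)-\one\rangle|\leq\alpha n$;
\item there is a set $\Bad$ of at most $\alpha n$ vertices such that every $w\in V_0\setminus\Bad$ satisfies $(P\one_{\Bad})_w\leq\alpha$, and $|\langle g,N(t)-\one\rangle|\leq\alpha$ for all $g\in\mathcal G_w$ and $t\leq t_*$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step I: the martingale.} Put $\xi=\alpha/(4\Delta)$, and take $\sigma\leq\xi/2$ as in Lemma~\ref{lem:Z}. For $\theta\in\mathbb R^{V_0}$ with $\|\theta\|_\infty\leq\sigma$ let
\[
L_\theta(t)=\frac{Z_\theta(I_t)}{Z_0(I_t)}\prod_{u\in V_0\setminus S_t}(1-\theta_u)>0.
\]
Then $L_\theta(0)=1$ and $L_0(t)=1$. Suppose that the next operation on $I=I_t$ tests $u$. The definition of $Z_\theta$ gives
\[
Z_\theta(I)=Z_\theta(I^+)+(1-\theta_u)\sum_{|A|=\kappa_u}\pi(A)Z_\theta(I_A).
\]
The outcomes have conditional probabilities $Z_0(I^+)/Z_0(I)$ and $\pi(A)Z_0(I_A)/Z_0(I)$. So the conditional mean of $L_\theta(t+1)$ is $L_\theta(t)$. When a link $e$ is revealed, the same conclusion follows from
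\[
Z_\theta(I)=p_eZ_\theta(I^{\rm open})+(1-p_e)Z_\theta(I^{\rm closed}).
\]
Thus $L_\theta$ is a martingale. By Lemma~\ref{lem:Z}, the derivative of $\log L_\theta(t)$ in $\theta_u$ is within $\xi$ of $N_u(t)-1$ for $u\in S_t$. The same holds for deleted $u$, since $\sigma\leq\xi/2$. Hence, for $\|\theta\|_\infty,\|\theta'\|_\infty\leq\sigma$,
\begin{equation}\label{eq:logL}
\log L_\theta(t)-\log L_{\theta'}(t)\geq\langle\theta-\theta',N(t)-\one\rangle-\xi\|\theta-\theta'\|_1.
\end{equation}
Take $\theta=\pm\sigma g^*$ and $\theta'=0$. Markov's inequality shows that (i) fails with probability at most $2e^{-\sigma\alpha n/2}\leq n^{-3}$.

\medskip
\noindent\textbf{Step II: joint deviations.} Let $D$ be the set of $w\in V_0$ with $|\langle g,N(t)-\one\rangle|>\alpha$ for some $g\in\mathcal G_w$ and some $t$. Take $\zeta$ from Lemma~\ref{lem:closure}, and choose $s$ with $2Me^{-s\alpha/2}\leq\zeta$. Fix $U\subset V_0$ with $|U|\leq3\log n$, and put $U'=\{u:(P\one_U)_u>\sigma/s\}$. Then $|U'|\leq s\Delta|U|/\sigma$. Applying \eqref{eq:smallL} to $U\cup U'$, we get for small $\delta$
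\begin{equation}\label{eq:overlap}
C_0P(U,U')\leq\alpha|U|/4.
\end{equation}

For each $w\in U$ choose $g_w\in\pm\mathcal G_w$; there are at most $(2M)^{|U|}$ ways to do so. Let $\tau_w\geq1$ be the first time at which $\langle g_w,N(t)-\one\rangle>\alpha$, or $\infty$ if there is none. Let $\tilde g_w$ be $g_w$ with its coordinates in $U'$ set to zero, and put
\[
\theta(t)=s\sum_{w\in U:\,\tau_w>t}\tilde g_w,\qquad Y=\prod_{t<t_*}\frac{L_{\theta(t)}(t+1)}{L_{\theta(t)}(t)}.
\]
The vector $\theta(t)$ is known at time $t$, and $\|\theta(t)\|_\infty\leq\sigma$. So $Y>0$ and $\E Y=1$. If all $\tau_w$ are finite, then $\theta(t_*)=0$, and \eqref{eq:logL} and \eqref{eq:overlap} give
\begin{align*}
\log Y&=\sum_{t=1}^{t_*}\big(\log L_{\theta(t-1)}(t)-\log L_{\theta(t)}(t)\big)\\
&\geq s\sum_{w\in U}\big(\langle\tilde g_w,N(\tau_w)-\one\rangle-\xi\Delta\big)
\geq s\Big(\frac{3\alpha}4|U|-C_0P(U,U')\Big)\geq\frac{s\alpha}2|U|.
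\end{align*}
Markov's inequality and a union bound yield $\P(U\subset D)\leq\zeta^{|U|}$. By Lemma~\ref{lem:closure}, (ii) holds with $\Bad=\overline D$ except with probability $n^{-3}$.
\end{proof}

\subsection{Completing the proof of the upper bound}

We allow a set $Q$ of vertices that are never deleted, as this is needed in Section~\ref{sec:graphon}.

\begin{prop}\label{prop:upper}
For all $\Delta\geq1$ and $\eta,\vep\in(0,1)$ there is $\delta>0$ such that the following holds for large $n$, $P\in\cP_n(\Delta,\delta)$ and $Q\subset[n]$. Put $k_u=0$ for $u\in Q$ and $k_u=k$ otherwise. Let $y$ be the largest solution of $y_w=\eta+\sum_up_{wu}\Psi_{k_u-1}(y_u)$. Then with probability at least $1-2n^{-3}$, every set $K$ in which each $u\in K$ has at least $k_u$ neighbours in $G(P)[K]$ satisfies
\[
|K|\leq\sum_u\Psi_{k_u}(y_u)+\vep n.
\]
\end{prop}

\begin{proof}
Put $h_0=\eta/2$. Start with a link of weight $p_{uv}$ for each pair with $p_{uv}>0$, whose state is that of the edge $uv$. At each vertex add one-ended links of weight at most $\delta$ and total weight $h_0$. Test vertices with $\kappa_u<k_u$ until there are none. All systems are admissible. A deleted vertex $u$ has fewer than $k_u$ open links to the remaining vertices, so $K\subset S_{t_*}$. At the final time \eqref{eq:field} reads
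\begin{equation}\label{eq:final}
x_w=\eta/2+\sum_{u\in S_{t_*}}p_{wu}\Psi_{k_u-1}(x_u)N_u,\qquad w\in S_{t_*}.
\end{equation}

Define $y^0_w=\infty$, $g^{w,i}_u=p_{wu}\Psi_{k_u-1}(y^i_u)$ and $y^{i+1}_w=\eta+\|g^{w,i}\|_1$, where $\Psi_j(\infty)=1$. Then $y^i$ decreases to $y$. Choose $\alpha>0$ with $(C_0+2)\alpha\leq\eta/2$ and $2\alpha\leq\vep$. For each integer $l\geq0$, put into $\mathcal G_w$ the first $g^{w,i}$, if any, whose norm lies in $[l\alpha,(l+1)\alpha)$. Then $|\mathcal G_w|\leq\Delta/\alpha+1$. Since $g^{w,i}$ decreases in $i$, each $g^{w,i}$ lies below some $g\in\mathcal G_w$ with $\|g\|_1\leq\|g^{w,i}\|_1+\alpha$. Apply Proposition~\ref{prop:conc} with these families and $g^*_u=\Psi_{k_u}(y_u)$.

Suppose that $x\leq y^i$ on $S_{t_*}\setminus\Bad$, which is true for $i=0$. For $w\in S_{t_*}\setminus\Bad$, \eqref{eq:final} gives
\[
x_w\leq\eta/2+\langle g^{w,i},N\rangle+C_0\alpha\leq\eta/2+\|g^{w,i}\|_1+(C_0+2)\alpha\leq y^{i+1}_w.
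\]
By induction, $x\leq y$ on $S_{t_*}\setminus\Bad$. Therefore
\[
|S_{t_*}|=\sum_{u\in S_{t_*}}\Psi_{k_u}(x_u)N_u\leq\langle g^*,N\rangle+|\Bad|\leq\sum_u\Psi_{k_u}(y_u)+2\alpha n.\qedhere
\]
\end{proof}

It remains to trade the additive error $\eta$ for a rescaling of $P$. For real $\eta$, let $x^\eta$ be the largest non-negative solution of $x\leq(P\Psi_{k-1}(x)+\eta)_+$. It solves this relation with equality. Put $\beta^\eta(P)=\frac1n\sum_u\Psi_k(x^\eta_u)$.

\begin{lem}\label{lem:slack}
For all $\Delta\geq1$ and $\vep\in(0,1)$ there is $\eta\in(0,1)$ such that every $P$ with row sums at most $\Delta$ satisfies
\[
\beta^\eta(P)\leq\beta((1+\vep)P)+\vep,\qquad\beta^{-\eta}(P)\geq\beta((1-\vep)P)-\vep.
\]
\end{lem}

\begin{proof}
Let $k\geq3$, $t=\vep/(2\Delta+2)$ and $\eta=t^2$. For a vector $x$, let $\hat x$ be $x$ with the coordinates below $t$ set to zero. This lowers each $\Psi_k(x_u)$ by at most $t$, and each coordinate of $P\Psi_{k-1}(x)$ by at most $\Delta t^2$. If $x=x^\eta$, then on the support of $\hat x$,
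\[
\hat x\leq P\Psi_{k-1}(\hat x)+(\Delta+1)t^2\leq P\Psi_{k-1}(\hat x)+\vep\hat x/2.
\]
So $\hat x\leq(1+\vep)P\Psi_{k-1}(\hat x)$, which gives the first claim. If $x=(1-\vep)P\Psi_{k-1}(x)$, then on the support of $\hat x$,
\[
P\Psi_{k-1}(\hat x)\geq\hat x+\vep t-\Delta t^2\geq\hat x+\eta.
\]
So $\hat x\leq x^{-\eta}$, which gives the second claim.

Let $k=2$. For $b\in[0,1]^n$ put
\[
F_\eta(b)=\frac12\langle b,Pb\rangle+\eta\sum_ub_u-\sum_u\sum_{j\geq2}\frac{b_u^j}{j(j-1)}.
\]
Its derivative in $b_u$ is $(Pb)_u+\eta+\log(1-b_u)$. For $\eta>0$, the vector $b^+=\Psi_1(x^\eta)$ is therefore an interior critical point of $F_\eta$. A maximizer $b^-$ of $F_{-\eta}$ satisfies $-\log(1-b^-)=(Pb^--\eta)_+$, so $b^-\leq\Psi_1(x^{-\eta})\leq b^+$. In the variables $s_u=b_u^2$, the function $F_\eta+\frac1{12}\sum_us_u^2$ is concave. Hence
\[
\frac1{12}\sum_u(s^+_u-s^-_u)^2\leq F_\eta(b^+)-F_\eta(b^-)\leq F_{-\eta}(b^+)-F_{-\eta}(b^-)+2\eta n\leq2\eta n.
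\]
Now $\Psi_2(x)$ is a uniformly continuous function of $\Psi_1(x)^2$. So $\beta^\eta(P)-\beta^{-\eta}(P)\to0$ uniformly in $P$ as $\eta\to0$. Both claims follow, because $\beta^{-\eta}(P)\leq\beta(P)\leq\beta^\eta(P)$.
\end{proof}

Proposition~\ref{prop:upper} with $Q=\emptyset$ and Lemma~\ref{lem:slack}, both applied with $\vep/2$, show that the upper bound in Theorem~\ref{thm:main} fails with probability at most $2n^{-3}$.

\section{Proof of the lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

The idea is that $x(I_t)$ moves in small steps, and that concentration prevents it from crossing a strict subsolution $f$ of the branching process equation. This time we may not add artificial links. We produce the one-ended links from a small reserve of pairs, which is selected with the rounding lemma of Beck and Fiala \cite{BF}.

\begin{lem}\label{lem:BF}
Let $B$ be a non-negative matrix with column sums at most $t$, and let $\mu\in[0,1]$. There is a $0$--$1$ vector $\chi$ with $\|B(\chi-\mu\one)\|_\infty\leq t$.
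\end{lem}

\begin{proof}
Start with $\chi=\mu\one$. Call a row large if its entries in the columns with $0<\chi_j<1$ sum to more than $t$. While such columns exist, they outnumber the large rows. So we can move the fractional coordinates, without changing $B\chi$ in any large row, until one more of them reaches $0$ or $1$. Repeat this. A coordinate of $B\chi$ changes only after its row has ceased to be large, and hence by at most $t$ in total.
\end{proof}

\begin{prop}\label{prop:lower}
For all $\Delta\geq1$ and $\eta,\vep\in(0,1)$ there is $\delta>0$ such that the following holds for large $n$ and $P\in\cP_n(\Delta,\delta)$. Suppose that $f\in[0,\infty)^n$ satisfies
\begin{equation}\label{eq:sub}
(P\Psi_{k-1}(f))_w\geq f_w+\eta\qquad\text{whenever }f_w>0.
\end{equation}
Then $C_k(G(P))\geq\sum_u\Psi_k(f_u)-\vep n$ with probability at least $1-2n^{-3}$.
\end{prop}

\begin{proof}
\textbf{Step I: the initial system.} Let $V_0=\{u:f_u>0\}$. By \eqref{eq:sub}, every $w\in V_0$ has weight at least $\eta/2$ to the vertices with $f_u\geq\eta/(2\Delta)$. Hence
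\[
(P\Psi_k(f))_w\geq\nu:=\tfrac\eta2\Psi_k\big(\tfrac\eta{2\Delta}\big).
\]
Put $\mu=\eta/(4\Delta)$ and $h_0=\mu\nu/16$. Apply Lemma~\ref{lem:BF} with one column for each pair $uv$, and with two rows for each $w\in V_0$, formed by the terms of $(P\Psi_{k-1}(f))_w$ and $(P\Psi_k(f))_w$. The column sums are at most $4\delta$. Call the pairs with $\chi=1$ \emph{reserved} and the others \emph{ordinary}. Write $P=P'+P''$, where $P''$ is the reserved part. For small $\delta$ we get
\begin{equation}\label{eq:split}
(P'\Psi_{k-1}(f))_w\geq f_w+\eta/2,\qquad(P''\Psi_k(f))_w\geq8h_0,\qquad w\in V_0.
\end{equation}

Build a system on $V_0$ from the pairs with $p_{uv}>0$. An ordinary pair $uv$ gives a two-ended link of weight $p_{uv}$. A reserved pair gives a one-ended link at $u$ and another at $v$, each of weight $p_{uv}/2$. In both cases we say that the link at $u$ \emph{points to} $v$. Different links at a vertex point to different vertices. A pair has an open link with probability at most $p_{uv}$, so we may regard the pairs with an open link as edges of $G(P)$. By \eqref{eq:split}, initially $h_w\geq4h_0$ and $x_w\geq f_w$ for all $w\in V_0$.

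\medskip
\noindent\textbf{Step II: the exploration.} A vertex is \emph{active} until it is deleted or \emph{retired}. Retiring a vertex does not change the system. At each time, first retire every active $w$ with $x_w<f_w$ or $h_w<2h_0$. Then, if some link at an active vertex points to a vertex that is not active, reveal it. Otherwise test an active vertex with $\kappa_u<k$. If there is none, stop.

The value $h_w$ of a remaining vertex drops only when a one-ended link at $w$ is revealed, and this happens only while $w$ is active and $h_w\geq2h_0$. So all systems are admissible if $\delta\leq h_0$. At the end, every active vertex has at least $k$ open links, and all of them point to active vertices. Thus the final active set $A_*$ lies in the $k$-core.

\medskip
\noindent\textbf{Step III: few vertices retire.} Let $\alpha>0$ be small. Apply Proposition~\ref{prop:conc} with $g^*=\Psi_k(f)$ and $\mathcal G_w=\{g'_w,g''_w\}$, where
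\[
(g'_w)_u=p'_{wu}\Psi_{k-1}(f_u),\qquad(g''_w)_u=p''_{wu}\Psi_k(f_u).
\]
We claim that every retired vertex lies in $\Bad$. No vertex retires at time $0$. Let $t\geq1$, and assume that the set $R$ of vertices retired before time $t$ lies in $\Bad$. Put $A=S_t\setminus R$. A step changes at most $k$ demands, so by Lemma~\ref{lem:field} every $u\in A$ has $x_u\geq f_u-C\delta$ at time $t$.

Let $w\in A\setminus\Bad$. All links at $w$ that point into $A$ are still present. Since $\kappa_u\leq k$, and $N_u=0$ for deleted $u$, we obtain from \eqref{eq:field} and the definition of $h_w$
\begin{align*}
x_w&\geq\sum_{u\in A}p'_{wu}\Psi_{\kappa_u-1}(x_u)N_u\geq\langle g'_w,N(t)\rangle-C\delta-C_0(P\one_R)_w,\\
2h_w&\geq\sum_{u\in A}p''_{wu}\Psi_{\kappa_u}(x_u)N_u\geq\langle g''_w,N(t)\rangle-C\delta-C_0(P\one_R)_w.
\end{align*}
By Proposition~\ref{prop:conc} and \eqref{eq:split}, it follows that
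\[
x_w\geq f_w+\eta/2-C(\alpha+\delta),\qquad 2h_w\geq8h_0-C(\alpha+\delta).
\]
For small $\alpha$ and $\delta$, the vertex $w$ is therefore not retired. This proves the claim.

At the end $x_u\geq f_u$ and $\kappa_u=k$ on $A_*$. Hence
\[
|A_*|=\sum_{u\in A_*}\Psi_k(x_u)N_u\geq\langle g^*,N(t_*)\rangle-C_0|\Bad|\geq\sum_u\Psi_k(f_u)-(1+C_0)\alpha n.
\]
It suffices to take $\alpha\leq\vep/(1+C_0)$.
\end{proof}

\begin{proof}[Completing the proof of Theorem~\ref{thm:main}]
The vector $f=x^{-\eta}$ satisfies \eqref{eq:sub}. So Proposition~\ref{prop:lower} and Lemma~\ref{lem:slack}, applied with $\vep/2$, give the lower bound. The two bounds together fail with probability at most $4n^{-3}\leq n^{-2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:graphon}}\label{sec:graphon}

By rescaling the weights we may take $c=1$. Write $W_n=W_{G_n}$ and $P=(a^n_{uv}/n)$. We identify vectors with step functions, and sets of vertices with unions of the intervals $J_u$. Lebesgue measure is denoted by $\mathrm{Leb}$. Two facts are used throughout. First, $\|T_{W_n}g-T_Wg\|_1\leq2\|W_n-W\|_\square$ for $0\leq g\leq1$. Second, since $W$ is integrable, $\|T_Wg\|_1\to0$ whenever $|g|\leq1$ and $\|g\|_1\to0$.

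\subsection{Removing few vertices}

Fix $\Delta,\delta>0$. At most $(\|W\|_1/\Delta+o(1))n$ rows of $P$ have sum greater than $\Delta$. Let $U_1,U_2,\dots$ be a maximal family of disjoint sets that violate \eqref{eq:small}, and put $\Omega=\bigcup_iU_i\times U_i$. Then $\mathrm{Leb}(\Omega)\leq(\log n)/n$. If $\varphi=\sum_i\pm\one_{U_i}$ with independent uniform signs, then $\E\varphi(x)\varphi(y)=\one_\Omega(x,y)$. Consequently
\[
\frac\delta n\sum_i|U_i|\leq\int_\Omega W_n\leq\int_\Omega W+4\|W_n-W\|_\square=o(1).
\]
Setting to zero the rows and columns of all these vertices gives a matrix in $\cP_n(\Delta,\delta)$.

A diagonal argument now gives $\eta_n\to0$ and sets $B=B_n$ of size $o(n)$ with the following property. If $\hat P$ is $P$ with the rows and columns of $B$ set to zero, then Propositions~\ref{prop:upper} and \ref{prop:lower} apply to $\hat P$ with $\eta=\vep=\eta_n$ for all large $n$.

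\subsection{The upper bound}

Let $Q$ consist of $B$ and its neighbours in $G(P)$. Then $\E|Q|\leq|B|+P(B,[n])=o(n)$, and $Q$ is independent of the subgraph $G(\hat P)$. Conditioning on $Q$, Proposition~\ref{prop:upper} applies to the vertex set of the $k$-core of $G(P)$. It gives
\[
C_k(G(P))\leq\sum_u\Psi_{k_u}(y_u)+o_p(n).
\]
The step function $\hat b_u=\Psi_{k_u-1}(y_u)$ satisfies
\[
\hat b\leq\one_Q+\Psi_{k-1}(\eta_n+T_{W_n}\hat b)\leq\Psi_{k-1}(T_W\hat b)+e_n,
\]
where $e_n\geq0$ and $\|e_n\|_1=o_p(1)$. With $b_t$ as in \eqref{eq:iter}, this yields $(\hat b-b_{t+1})_+\leq T_W(\hat b-b_t)_++e_n$. By induction, $\|(\hat b-b_t)_+\|_1=o_p(1)$ for every fixed $t$. Hence
\[
\frac1n\sum_u\Psi_{k_u}(y_u)\leq\int\Psi_k(T_Wb_t)+o_p(1).
\]
The integral tends to $\beta(W)$ as $t\to\infty$.

\subsection{The lower bound}

Fix $\lambda<1$ and a graphon $W'\leq W$ in $L^2$. Put $b=b^{\lambda W'}$ and $z=\lambda T_{W'}b$, so that $b=\Psi_{k-1}(z)\leq z$. Let $f_u$ be the average of $z$ over $J_u$. Then $f\to z$ and $\Psi_{k-1}(f)\to b$ in $L^1$. For a set $F$ write $F^+=F\cap\{b>0\}$. Take any $\gamma>0$ so small that
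\begin{equation}\label{eq:L2}
\|W'\one_{A\times A}\|_2\leq(\lambda^{-1}-1)/2\qquad\text{whenever }\mathrm{Leb}(A)\leq2\gamma.
\end{equation}

Start with $F=B$. As long as possible, add to $F$ a vertex $w\notin F$ with
\[
\sum_{u\notin F}p_{wu}\Psi_{k-1}(f_u)<f_w+\eta_n.
\]
We claim that $\mathrm{Leb}(F^+)$ stays below $\gamma$ for large $n$. If not, stop when it first reaches $\gamma$; it is then at most $2\gamma$. The displayed inequality holds at this time for every $w\in F\setminus B$. Multiply it by $\Psi_{k-1}(f_w)/n$ and sum over these $w$. Passing from $W_n$ to $W$ and from $f$ to $z$, and using $W'\leq W$, we get
\[
\int_Fb\,T_{W'}(b\one_{F^c})\leq\int_Fbz+o(1).
\]
The left side equals $\lambda^{-1}\int_Fbz-\int_Fb\,T_{W'}(b\one_F)$. So \eqref{eq:L2} and $b\leq z$ give
\[
(\lambda^{-1}-1)\int_Fb^2\leq\tfrac12(\lambda^{-1}-1)\int_Fb^2+o(1).
\]
This is impossible, because $\int_Ab^2$ is bounded away from zero over the sets $A\subset\{b>0\}$ of measure at least $\gamma$. The claim follows.

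When no vertex can be added, $f\one_{F^c}$ satisfies \eqref{eq:sub} for $\hat P$ with $\eta=\eta_n$. By Proposition~\ref{prop:lower},
\[
\frac1nC_k(G(P))\geq\int_{F^c}\Psi_k(z)-o_p(1)\geq\beta(\lambda W')-\gamma-o_p(1).
\]
Letting $\gamma\to0$ and taking the supremum over $\lambda$ and $W'$ proves the lower bound.

\subsection{Attaining the lower bound}

For $j\geq2$ put $W^j=(1-1/j)\min\{W,j\}$. Let $G^j_n$ have as weights the averages of $W^j$ over $J_u\times J_v$ for $u\neq v$. These graphs converge to $W^j$ in $L^1$. The upper bound gives
\[
C_k(G^j_n(\tfrac1n))\leq n\beta(W^j)+o_p(n)\leq n\ub(W)+o_p(n).
\]
If $j=j(n)\to\infty$ slowly enough, then $G_n^{j(n)}$ converges to $W$ and still satisfies the last bound. Finally, $\ub(W)=\lim_{\lambda\uparrow1}\beta(\lambda W)$ when $W\in L^2$. This completes the proof of Theorem~\ref{thm:graphon}.\qed

\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:examples}

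Let $k\geq3$ and $\phi(b)=\Psi_{k-1}(c_kb)$. Then $\phi(b)\leq b$ on $[0,1]$, with equality only at $0$ and at one point $b^*>0$; see \cite{PSW}. Also $\phi(b)/b\to0$ as $b\to0$. All three examples use the following elementary case of the wave phenomenon of \cite{KRU,HMU,Wal}.

\begin{lem}\label{lem:wave}
There are $\tau\in(0,1/4)$ and $c^+>c_k$, with $2c^+\tau\leq b^*/2$, for which the following holds. Let $(q_{ij})$ be a stochastic matrix indexed by a cycle or a one-sided infinite path. Assume that $q_{ij}\in[\tau/2,\tau]$ for adjacent $i,j$, and that $q_{ij}=0$ for distinct non-adjacent $i,j$. Suppose that $b_i\in[0,1]$ satisfy
\[
b_i\leq\Psi_{k-1}\Big(c^+\sum_jq_{ij}b_j\Big)\quad\text{for all }i,
\]
and that $b_i\leq b^*/2$ for some $i$. Then all $b_i$ are zero.
\end{lem}

\begin{proof}
We choose $\tau$ small and then $\omega=c^+-c_k$ small. Note that $\Psi_{k-1}(c^+b)\leq\phi(b)+\omega b$. The number $M=\sup_ib_i$ satisfies $M\leq\phi(M)+\omega M$, so $M=0$ or $0.9b^*\leq M\leq1.01b^*$. It therefore suffices to rule out adjacent $i,j$ with $b_j\leq b^*/2<b_i$. For such a pair,
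\[
\bar b:=\sum_lq_{il}b_l\leq b_i+\tau(M-b_i)-\tfrac\tau2(b_i-b^*/2).
\]
If $b_i\geq0.9b^*$, then $b_i\leq\bar b+\omega\leq b_i-0.09\tau b^*+\omega$, which is false for small $\omega$. If $b_i<0.9b^*$, then $\bar b\leq b_i+\tau$, and so $b_i-\phi(b_i)\leq c_k\tau+\omega$. This is false for small $\tau$ and $\omega$, because $b-\phi(b)$ has a positive minimum on $[b^*/2,0.9b^*]$.
\end{proof}

Fix $c^\circ\in(c_k,c^+)$. Let $H$ consist of cliques $B_1,\dots,B_R$ of size $m$ arranged in a cycle, with consecutive cliques joined by $r$-regular bipartite graphs. It is regular of degree $d=m-1+2r$. For large $m$ we can choose $r$ with $r/d\in[\tau/2,\tau]$. For $c\leq c^\circ$, let $P$ be $c/d$ times the adjacency matrix of $H$. Let $P^{(i)}$ be $P$ with the entries inside $B_i$ set to zero.

Suppose that $(1+\vep)c^\circ\leq c^+$ and $x\leq(1+\vep)P^{(i)}\Psi_{k-1}(x)$. The maxima of $\Psi_{k-1}(x)$ over the cliques satisfy the hypotheses of Lemma~\ref{lem:wave}, since the maximum over $B_i$ is at most $2c^+\tau$. So $\beta((1+\vep)P^{(i)})=0$. By Theorem~\ref{thm:main}, for every $\vep>0$ there is $K_0$ such that, for large $n=Rm$ and all $c\leq c^\circ$,
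\begin{equation}\label{eq:cut}
\P\big(C_k(G(P^{(i)}))>\vep n\big)\leq n^{-2}\qquad\text{if }m\geq K_0\log n.
\end{equation}

\begin{proof}[Proof of (i)]
Let $R\to\infty$ and $m=\lceil K_1\log R\rceil$, where $K_1=2\max\{K,K_0\}$. Then $d\geq K\log n$ and \eqref{eq:cut} applies. Take $c=(1+\gamma)c_k$, with $\gamma>0$ small in terms of $K_1$. If the $k$-core of $G(P)$ misses $B_i$, then it lies in the $k$-core of $G(P^{(i)})$. By \eqref{eq:cut} and a union bound, it suffices to show that with probability tending to one the $k$-core misses some $B_i$.

A round deletes all vertices of degree less than $k$ at once. Put $\ell=\lceil3\gamma^{-1}\log(1/\gamma)\rceil$, and let $\mathcal E_i$ be the event that no vertex of $B_i$ survives $\ell$ rounds. It depends only on the $O(\ell md)$ edges of $H$ that meet cliques within distance $\ell$ of $B_i$. Implied constants here depend only on $k$.

First keep edges with probability $(1-\gamma)c_k/d$. As $d\to\infty$, the neighbourhood of any fixed depth of a vertex converges to that of a Poisson branching process with mean $(1-\gamma)c_k$. For this process \eqref{eq:iter} gives $b_{t+1}\leq(1-\gamma)b_t$. So a vertex survives $\ell$ rounds with probability at most $(1-\gamma)^\ell+o(1)\leq2\gamma^3$. By the Cauchy--Schwarz inequality, the expected number of edges meeting the survivors in $B_i$ is $O(\gamma^{3/2}m)$. Thus with probability at least $1/2$ there are at most $\gamma m$ such edges.

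Now delete each edge independently with probability $\gamma$. If all these edges are deleted, then $\mathcal E_i$ holds. So under percolation with probability $(1-\gamma)^2c_k/d$, the event $\mathcal E_i$ has probability at least $\gamma^{\gamma m}/2$.

On the edges that determine $\mathcal E_i$, the likelihood ratio of this law with respect to the law of $G(P)$ has second moment
\[
\big(1+O(\gamma^2/d)\big)^{O(\ell md)}=e^{O(\gamma^2\ell m)}.
\]
By the Cauchy--Schwarz inequality again, in $G(P)$ we have
\[
\P(\mathcal E_i)\geq\tfrac14\gamma^{2\gamma m}e^{-O(\gamma^2\ell m)}=\tfrac14e^{-O(\gamma\log(1/\gamma)m)}\geq R^{-1/2}
\]
for small $\gamma$ and large $R$. There are $\lfloor R/(2\ell+3)\rfloor$ independent events among the $\mathcal E_i$, so one of them occurs with probability tending to one.
\end{proof}

\begin{proof}[Proof of (ii)]
Take $R=m$ and $c=c^\circ$, and start from $P^{(1)}$. Attach to each vertex of $B_1$ its own $\lfloor m^{1/2}\rfloor$ new pendant vertices, each by an entry $p=m^{-1/(4k)}$. The resulting matrix $P_n$ has $n=(1+o(1))m^2$. Pendant vertices never belong to the $k$-core, so $C_k(G(P_n))=o_p(n)$ by \eqref{eq:cut}.

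Put $\lambda=c_k/c^\circ$. Let $b$ equal $b^*$ on the cliques and $\Psi_{k-1}(\lambda pb^*)$ on the pendant vertices. On the cliques other than $B_1$ we have $\lambda P_nb=c_kb^*$. On $B_1$, the value of $\lambda P_nb$ is at least of order $m^{1/2}p^k=m^{1/4}$. So $b\leq\Psi_{k-1}(\lambda P_nb)$ for large $m$, and $\liminf\beta(\lambda P_n)\geq\Psi_k(c_kb^*)>0$.
\end{proof}

\begin{proof}[Proof of (iii)]
For $i\geq1$ let $A_i=(2^{-i},2^{1-i}]$, $q_{i,i+1}=\tau/2$ and $q_{i+1,i}=\tau$. Complete $(q_{ij})$ to a tridiagonal stochastic matrix, and put $W=c^\circ q_{ij}2^j$ on $A_i\times A_j$. Then $W$ is symmetric, and $\int W^p=O(\sum_i2^{(p-2)i})<\infty$ for $p<2$. Since $T_W1=c^\circ$, we have $\beta(\lambda W)=\beta(\lambda c^\circ)$, which is positive and continuous at $\lambda=1$.

Let $W'\leq W$ be a graphon in $L^2$, and let $\bar b_i$ be the average of $b^{W'}$ over $A_i$. Then $\bar b_i\leq\Psi_{k-1}(c^\circ\sum_jq_{ij}\bar b_j)$. The support of $W$ in $A_i\times[0,1]$ has measure at most $4^{1-i}$, so
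\[
\bar b_i\leq2^i\int_{A_i\times[0,1]}W'\leq2\|W'\one_{A_i\times[0,1]}\|_2\longrightarrow0\qquad\text{as }i\to\infty.
\]
By Lemma~\ref{lem:wave} all $\bar b_i$ vanish. Hence $\beta(W')=0$, and $\ub(W)=0$.
\end{proof}

\end{document}
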